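\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Why Coupling Raises the Optimal Fitting Error in Parameter and State Estimation Using Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least squares fit of a chaotic model that is coupled to a noisy scalar time series. In experiments on the Colpitts oscillator, Quinn \emph{et al.} found that the optimal rms error increases when the coupling is turned on. We prove that for small noise and long records such an increase is unavoidable. Our bounds apply to the global minimum of the nonlinear cost over parameters and initial conditions. They require identifiability and controllability but no hyperbolicity, and they allow any number of positive Lyapunov exponents. With noise level $\sigma$, the optimal error is asymptotically at least $\sigma$ times the exponential of the amount by which the coupling lowers the sum of the positive exponents. For uniformly hyperbolic systems this gives the exact initial slope. We then show that a barrier separates zero coupling from any synchronizing coupling. For $N$ data points the area under the graph of $(\text{error}/\sigma)^2$ is at least $c\log\min(N,1/\sigma)$, and a solvable example shows that the logarithm cannot be improved. We verify the hypotheses for the Colpitts circuit whenever it has positive entropy and is sampled sufficiently fast.
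\end{abstract}

\maketitle

\section{Introduction}

A chaotic model can be fitted to a long time series only if its sensitivity to initial conditions is brought under control. A standard remedy is to couple the model to the data so that the two synchronize~\cite{pecora,parlitz}. The coupling is not part of the physics, so one lowers it in steps towards zero and optimizes the parameters and the initial state again at each step.

Quinn, Bryant, Creveling, Klein and Abarbanel~\cite{quinn} tested this procedure on an electronic Colpitts oscillator. They found that the optimal rms error rises with the coupling strength, passes through a maximum, and only then falls. They suggested noise as the likely cause, showed by simulation that model defects also contribute, and proposed the curve as a test of the model. They did not derive the effect or determine how general it is.

Later rigorous work has concentrated on strong coupling, where one can prove synchronization and parameter recovery or approximate the parameter sensitivities~\cite{carlson,ahmad,newey}. Br\"ocker and Szendro~\cite{brocker} relate the tracking error to the out-of-sample error by a linear analysis. Control theory supplies Bode's sensitivity integral~\cite{bode}, its extension to linear time varying systems with an exponential dichotomy and a stable closed loop~\cite{iglesias}, and limits on stable nonlinear observers in terms of Lyapunov exponents~\cite{diwadkar}. Noise amplification near the synchronization threshold has been studied with diffusion models and simulations~\cite{ashwin,kim}, and exponents that fluctuate about zero are known to obstruct shadowing~\cite{dawson}.

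These results do not determine the curve found in Ref.~\cite{quinn}. Its rising part begins where the coupled model is still unstable. There the optimizer can choose among exponentially many orbits after seeing the noise, so a lower bound must hold for all of them. We obtain two such bounds. Let $\epsilon(\alpha)$ be the optimal rms error at coupling $\alpha$, let $\sigma$ be the noise level, and let $\Lambda(\alpha)$ be the sum of the positive conditional Lyapunov exponents (CLEs).

\begin{itemize}
\item The first bound is $\epsilon(\alpha)/\sigma\ge \exp[\Lambda(0)-\Lambda(\alpha)]-o(1)$. For a perfect model $\epsilon(0)/\sigma\to1$, so any coupling that makes the model less unstable makes the best fit worse. For linear time invariant systems this is a form of Bode's integral. Here it holds for the global optimum of a nonlinear fit, without stability or a dichotomy.
\item The second bound is our main result. Over any interval of couplings across which a positive CLE becomes negative,
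\[
\int \frac{\epsilon(\alpha)^2}{\sigma^2}\,d\alpha\ \ge\ c\log\min(N,1/\sigma),
\]
where $N$ is the number of data points. In units of the noise, the error curve therefore has a peak of unbounded height. We know of no earlier bound of this kind for the optimized error.
\end{itemize}
The work is entirely analytical.

\subsection{Model Equations}

The observed system is $x_{n+1}=f(x_n,p_*)$ in $\mathbb R^D$, where $f$ is $C^2$ in the state and the parameters. For a differential equation, $f$ is the flow over one data time-step $\Delta t$. Let $\mu$ be an ergodic invariant probability measure with compact support $\Omega$. The data are
\begin{equation}
z_n=\e^Tx_n+\sigma\xi_n,\qquad 0\le n<N .
\end{equation}
Here $\e$ is the unit vector of the measured variable. The $\xi_n$ are independent and identically distributed with mean zero and variance one, and they need not be Gaussian.

We use the discrete coupling introduced in Eq.~(9) of Ref.~\cite{quinn}. With $\alpha=1-\exp(-u\Delta t)$ for coupling strength $u$, the model is
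\begin{equation}\label{model}
r_n=z_n-\e^Ty_n,\qquad y_n^+=y_n+\alpha r_n\e,\qquad
y_{n+1}=f(y_n^+,p)+\sigma g(y_n^+,p).
\end{equation}
The fixed $C^1$ function $g$ represents a model defect comparable to the noise. A perfect model has $g=0$.

The search ranges are compact convex sets $P$ and $Y$ of any size, with $p_*\in P$ and with $\Omega$ in the interior of $Y$. A \emph{trial orbit} is a solution of Eq.~(\ref{model}) with $p\in P$ and all $y_n,y_n^+\in Y$. The optimal error is
\begin{equation}\label{cost}
\epsilon(\alpha)^2=\inf_{\text{trial orbits}}\ \frac1N\sum_{n=0}^{N-1}r_n^2 ,
\end{equation}
with the value $+\infty$ if there is no trial orbit. It is lower semicontinuous in $\alpha$ and the data, and hence measurable. If the residual is recorded after the coupling step, $\epsilon$ is multiplied by $1-\alpha$.

Put $A_n=\partial_xf(x_n,p_*)$. Let $h(y,p)\in\mathbb R^m$ list the measured variable at the first $m$ points of the orbit of $y$ under $f(\cdot,p)$. We assume the following for some $m$.
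\begin{itemize}
\item[(A1)] \emph{The state is observable.} For every $x\in\Omega$, the only $y\in Y$ with $h(y,p_*)=h(x,p_*)$ is $x$, and $\partial_yh(x,p_*)$ is injective.
\item[(A2)] \emph{The parameters are identifiable.} For at least one $x^\circ\in\Omega$, the only $(y,p)\in Y\times P$ with $h(y,p)=h(x^\circ,p_*)$ is $(x^\circ,p_*)$, and the full derivative of $h$ is injective there.
\item[(A3)] \emph{The coupling reaches every direction.} For every $x_0\in\Omega$, the vectors $A_{m-1}\cdots A_j\e$, $0\le j<m$, span $\mathbb R^D$.
\end{itemize}
Assumption (A3) is needed only for the barrier.

We say that a statement holds \emph{in the limit} if, for $\mu$-almost every $x_0$, its probability over the noise tends to one as $N\to\infty$ and $\sigma\to0$ \textbf{at arbitrary relative rates}. The letters $K$ and $c$ denote positive constants that may change from line to line. They do not depend on $N$, on $\sigma\le1$, on $\alpha\in[0,1]$, or on the trial orbit.

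\subsection{Model Dynamics}

The Jacobian of the coupled model on the synchronization manifold, and its products, are
\begin{equation}
A_n^\alpha=A_n-\alpha b_n\e^T,\qquad b_n=A_n\e,\qquad
\Phi_n^\alpha=A^\alpha_{n-1}\cdots A^\alpha_0 .
\end{equation}
By the multiplicative ergodic theorem~\cite{ruelle}, for almost every $x_0$ the singular values of $\Phi_n^\alpha$ grow at rates $\lambda_1(\alpha)\ge\dots\ge\lambda_D(\alpha)\ge-\infty$. There is also an orthonormal basis $v_i$ with $n^{-1}\log|\Phi_n^\alpha v_i|\to\lambda_i(\alpha)$. These rates are the CLEs per time-step. For real $\gamma$ define
\begin{equation}
\Lambda(\alpha,\gamma)=\sum_i\max(\lambda_i(\alpha)+\gamma,0),\qquad
S_N(\alpha,\gamma)=\sum_{n=0}^Ne^{2\gamma n}(\Phi_n^\alpha)^T\Phi_n^\alpha ,
\end{equation}
so that $\Lambda(\alpha)=\Lambda(\alpha,0)$. Then, almost everywhere and in the mean over $\mu$,
\begin{equation}\label{growth}
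\frac1{2N}\log\det S_N(\alpha,\gamma)\longrightarrow\Lambda(\alpha,\gamma).
\end{equation}
The lower bound follows by keeping only the terms $n=0$ and $n=N$. The upper bound follows from Hadamard's inequality $\det S_N\le\prod_iv_i^TS_Nv_i$. The left side of Eq.~(\ref{growth}) is uniformly bounded, which gives convergence in the mean.

\section{The Optimal Error as a Function of Coupling}

\subsection{Background}

On a long record the best orbit may make rare large excursions from the true one, so we cannot simply linearize. We first show that the sum of the nonlinear terms is controlled by the cost. For a trial orbit put
\begin{equation}
\delta_n=y_n-x_n,\qquad \pi=(p-p_*,\sigma),\qquad
\En=\|r\|^2+\sigma^2(\|\xi\|^2+N),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm over the whole record.

Compactness and (A1) give
\begin{equation}\label{inv1}
|y-x|\le K\bigl(|h(y,p)-h(x,p_*)|+|p-p_*|\bigr)
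\end{equation}
for all $x\in\Omega$ and $(y,p)\in Y\times P$. In the same way (A2) gives a neighborhood $U$ of $x^\circ$ in $\Omega$ such that
\begin{equation}\label{inv2}
|y-x|+|p-p_*|\le K|h(y,p)-h(x,p_*)|\qquad (x\in U).
\end{equation}
Indeed, in a sequence of counterexamples the two arguments of $h$ would approach each other by uniqueness, and this would contradict the injectivity of the derivative.

For $n\le N-m$ let $t_n=\sum_{j=n}^{n+m-1}(|r_j|+\sigma|\xi_j|+\sigma)$. Over these $m$ steps the trial orbit differs by at most $Kt_n$ from the orbit of $y_n$ under $f(\cdot,p)$. Since $\e^T\delta_j=\sigma\xi_j-r_j$, we get
\[
|h(y_n,p)-h(x_n,p_*)|\le Kt_n,\qquad \sum_nt_n^2\le K\En .
\]
By the ergodic theorem, for large $N$ a fraction at least $\mu(U)/2>0$ of the $x_n$ lie in $U$. Equation~(\ref{inv2}) therefore gives $N|\pi|^2\le K\En$. Equation~(\ref{inv1}) then bounds $\delta_n$ for $n\le N-m$. The last $m$ values follow from $|\delta_{n+1}|\le K(|\delta_n|+|r_n|+|\pi|)$.

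Taylor expansion of Eq.~(\ref{model}) gives
\begin{align}
\delta_{n+1}&=A_n\delta_n+\alpha b_nr_n+B_n\pi+\rho_n \label{open}\\
&=A^\alpha_n\delta_n+\alpha\sigma b_n\xi_n+B_n\pi+\rho_n ,\label{closed}
\end{align}
where $B_n=(\partial_pf,\,g)(x_n,p_*)$ and $|\rho_n|\le K(|\delta_n|^2+r_n^2+|\pi|^2)$. Thus for almost every $x_0$ and all large $N$, \textbf{every trial orbit satisfies}
\begin{equation}\label{apriori}
\|\delta\|^2+N|\pi|^2+\sum_n|\rho_n|\le K\En .
\end{equation}

To use the bound on $\sum|\rho_n|$ we will test Eqs.~(\ref{open}) and (\ref{closed}) against vectors with bounded entries. Let $\zeta_n$ be $\xi_n$ clipped at a fixed level and then centered. Raising the level brings $\kappa=1-\mathbb E(\xi_n-\zeta_n)^2$ as close to one as we wish, and we always take $\kappa>0$. For a symmetric matrix $\mathbf M$ that does not depend on the noise, put $\Q(\mathbf M)=\zeta^T\mathbf M(2\xi-\zeta)$. Then
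\begin{equation}\label{quad}
\mathbb E\,\Q(\mathbf M)=\kappa\tr\mathbf M,\qquad
\operatorname{Var}\Q(\mathbf M)\le K\|\mathbf M\|_\HS^2 ,
\end{equation}
where $\|\mathbf M\|_\HS^2=\tr\mathbf M^T\mathbf M$. The variance bound holds because each term has finite variance, and terms with different unordered index pairs are uncorrelated.

\subsection{Effect of Positive Lyapunov Exponents}

Fix $\alpha$ and a window length $\ell>\max(D,m)$. Solve Eq.~(\ref{open}) on the window $0\le n<\ell$ and use $\sigma\xi_n=r_n+\e^T\delta_n$. This gives a relation between vectors in $\mathbb R^\ell$,
\begin{equation}\label{window}
\sigma\xi=Tr+O_0\delta_0+E\pi+\bar\rho,\qquad |\bar\rho|\le K_\ell\sum_{n<\ell}|\rho_n| .
\end{equation}
Here $O_\alpha$ has rows $\e^T\Phi_n^\alpha$, and $E$ is a bounded function of $x_0$. The matrix $T$ has $T_{nn}=1$, $T_{nj}=\alpha\e^TA_{n-1}\cdots A_j\e$ for $j<n$, and zeros above the diagonal. Hence $\det T=1$.

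For the homogeneous linear equation, with $\xi=\pi=\rho=0$, we have $r=-O_\alpha\delta_0$. This shows that $TO_\alpha=O_0$. By (A1) the Gramians $W_\alpha=O_\alpha^TO_\alpha$ are therefore positive definite.

Let the columns of $Q$ be an orthonormal basis for the orthogonal complement of the range of $O_0$. The matrix $[O_0W_0^{-1/2},\,Q]$ is orthogonal. Jacobi's identity for complementary minors, applied to $TT^T$ in this basis, gives
\begin{equation}
\det(Q^TTT^TQ)=\frac{\det\bigl(O_0^T(TT^T)^{-1}O_0\bigr)}{\det W_0}=\frac{\det W_\alpha}{\det W_0}.
\end{equation}
The matrix $M=Q(Q^TTT^TQ)^{-1}Q^T$ depends continuously on $x_0$ and satisfies $MO_0=0$ and $MTT^TM=M$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\tr M\ge(\ell-D)\left(\frac{\det W_0}{\det W_\alpha}\right)^{1/(\ell-D)} .
\end{equation}
Clearly $W_\alpha\le S_{\ell-1}(\alpha,0)$. Applying (A1) on every subwindow of length $m$ gives $W_0\ge cS_{\ell-m}(0,0)$, with $c$ independent of $\ell$. Equations~(\ref{growth}) and (\ref{amgm}) and Jensen's inequality now yield
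\begin{equation}\label{traceM}
\liminf_{\ell\to\infty}\frac1\ell\int\tr M\,d\mu\ \ge\ e^{2\Lambda(0)-2\Lambda(\alpha)} .
\end{equation}

We next transfer this to the nonlinear cost. For any $v$ we have $|r|^2\ge2v^TTr-|T^Tv|^2$. With $v=\sigma M\zeta$ and Eq.~(\ref{window}) this becomes
\begin{equation}
|r|^2\ge\sigma^2\zeta^TM(2\xi-\zeta)-2\sigma\zeta^TM(E\pi+\bar\rho).
\end{equation}
Sum this inequality over all $N-\ell+1$ windows of the record. Each residual is counted at most $\ell$ times, so Eq.~(\ref{apriori}) gives
\begin{equation}\label{summed}
\ell\|r\|^2\ge\sigma^2\Q(\mathbf M)-2\sigma|a||\pi|-K_\ell\,\sigma\En .
\end{equation}
Here $\mathbf M$ is the sum of the window matrices $M$, each placed in its own position, and $a$ is the sum of the window vectors $E^TM\zeta$. Neither depends on the trial orbit.

The matrix $\mathbf M$ is banded with bounded entries. By Eq.~(\ref{quad}) and the ergodic theorem, $\Q(\mathbf M)/N\to\kappa\int\tr M\,d\mu$ in probability. Also $\mathbb E|a|^2\le K_\ell N$ and $\sigma|\pi|\le|\pi|^2\le K\En/N$. The last two terms of Eq.~(\ref{summed}) are thus $o(1)\En$ in probability, uniformly over trial orbits. Finally $\En=\|r\|^2+(2+o(1))N\sigma^2$. Dividing by $\ell N\sigma^2$ and minimizing, we find
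\[
\frac{\epsilon(\alpha)^2}{\sigma^2}\ge\frac\kappa\ell\int\tr M\,d\mu-o(1).
\]
Taking $\ell$ large and $\kappa$ close to one, Eq.~(\ref{traceM}) proves our first result.

\medskip\noindent\textbf{Result 1.} \emph{Assume (A1) and (A2). For every $\alpha\in[0,1]$ and $\tau>0$, in the limit}
\begin{equation}\label{result1}
\epsilon(\alpha)/\sigma\ \ge\ \exp[\Lambda(0)-\Lambda(\alpha)]-\tau .
\end{equation}

For a perfect model the true orbit is a trial orbit at $\alpha=0$, so $\epsilon(0)/\sigma\to1$. Hence \textbf{every coupling that lowers the sum of the positive CLEs raises the optimal error.}

The bound is exact to first order when $\Omega$ is a uniformly hyperbolic set of a diffeomorphism, the noise is bounded, and $g=0$. Let $\Pi(x)$ be the projection onto the unstable subspace along the stable one, and put $\chi=\int\e^T\Pi\,\e\,d\mu$. For small $\alpha$ the unstable subspace of $A_n^\alpha$ is the graph of an $O(\alpha)$ map from the unperturbed unstable subspace to the stable one. In this graph coordinate $A^\alpha_n$ acts as $A_n(I-\alpha\Pi\e\e^T+O(\alpha^2))$. Taking determinants gives $\Lambda(\alpha)=\Lambda(0)-\chi\alpha+O(\alpha^2)$.

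For a matching upper bound, take $p=p_*$ and extend the orbit and the noise to all integers $n$. For bounded $w$ the equation $\delta_{n+1}=A_n\delta_n+w_n$ has a unique bounded solution $\delta=\Gamma w$. The kernel of $\Gamma$ decays exponentially, and $\Gamma_{nn}=-\Pi(x_n)A_n^{-1}$. For small $\alpha$ and $\sigma$, the contraction principle applied to Eq.~(\ref{open}) gives a trial orbit with $\delta=\alpha\sigma\Gamma(b\xi)+O(\alpha^2\sigma+\sigma^2)$, uniformly in $n$. The time average of $\xi_n\e^T[\Gamma(b\xi)]_n$ has variance $O(1/N)$, and its mean tends to $-\chi$. This orbit therefore has $\|r\|^2/(N\sigma^2)=1+2\chi\alpha+O(\alpha^2)+o(1)$. Together with Result~1 this shows that, for each small fixed $\alpha>0$, in the limit
\begin{equation}\label{slope}
\bigl|\epsilon(\alpha)/\sigma-1-\chi\alpha\bigr|\le K\alpha^2,\qquad \chi=-\Lambda'(0).
\end{equation}
In this case \textbf{the initial slope of the normalized error equals the rate at which the coupling removes instability.}

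\subsection{Crossing the Synchronization Threshold}

We now drop hyperbolicity again and return to general noise and general $g$. Suppose that
\begin{equation}\label{cross}
\lambda_k(\alpha_0)>0>\lambda_k(\alpha_1),\qquad 0\le\alpha_0<\alpha_1\le1,
\end{equation}
for some $k$. The basic case is $k=1$ and $\alpha_0=0$, a chaotic system that synchronizes at $\alpha_1$. The CLEs need not be continuous in $\alpha$, and we do not assume that any of them vanishes in between.

We may suppose that $\alpha_0>0$. To see this we use subharmonicity, as in Herman's work~\cite{herman}. The sum $L_k(\alpha)=\lambda_1+\dots+\lambda_k$ is the decreasing limit, along $n=2^j$, of $n^{-1}\int\log\|\wedge^k\Phi_n^\alpha\|\,d\mu$. It is therefore subharmonic in complex $\alpha$, and in particular upper semicontinuous. A segment is non-thin at its endpoint (Ref.~\cite{ransford}, Theorem 3.8.3), which means that $\limsup_{\alpha\downarrow0}L_k(\alpha)=L_k(0)$. Since $L_{k-1}$ is upper semicontinuous, $\limsup_{\alpha\downarrow0}\lambda_k(\alpha)\ge\lambda_k(0)$. Thus $\alpha_0=0$ can be replaced by a small positive value.

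\emph{Counting the unstable directions.} Define the $ND\times(N+1)D$ matrix $\D$ by
\[
(\D\delta)_n=\delta_{n+1}-e^\gamma A_n^\alpha\delta_n,\qquad 0\le n<N .
\]
For $0\le s\le1$ put
\begin{equation}
F_N(\alpha,\gamma,s)=\frac1{2N}\log\det(\D\D^T+s^2),\qquad
\nu(\alpha,s)=\partial_\gamma F_N\big|_{\gamma=0}.
\end{equation}
The factor $e^\gamma$ is the imaginary gauge field of Hatano and Nelson~\cite{hatano}. The quantity $\nu$ is a smoothed version of the index of a disordered chiral chain, which is known to count Lyapunov exponents of one sign~\cite{mondragon,graf}. We need a quantitative bound on how fast it can change.

First we show that, for fixed $\alpha$ and $\gamma$ and almost every $x_0$,
\begin{equation}\label{Flimit}
F_N(\alpha,\gamma,s)\to\Lambda(\alpha,\gamma)\qquad\text{as $N\to\infty$ and $s\to0$ jointly.}
\end{equation}
Write $\D=\mathcal L\,[-X,\ I]$, where $\mathcal L$ is unit lower triangular and $X$ stacks the matrices $e^{\gamma n}\Phi_n^\alpha$ for $1\le n\le N$. Then $\det\D\D^T=\det(I+X^TX)=\det S_N$. Since $F_N$ increases with $s$, Eq.~(\ref{growth}) gives the lower bound.

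For the upper bound, cut the rows into groups of $\ell$ time-steps. By Fischer's inequality, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Averaging over the $\ell$ positions of the cuts and using the ergodic theorem gives
\[
\limsup_{N\to\infty}F_N(\alpha,\gamma,s)\le\int F_\ell(\alpha,\gamma,s)\,d\mu .
\]
Let $s\downarrow0$ along a sequence, and then let $\ell\to\infty$. Equation~(\ref{growth}) and monotonicity in $s$ complete the proof of Eq.~(\ref{Flimit}).

Now $\D_{\alpha,\gamma}=\operatorname{diag}(e^{\gamma(n+1)})\,\D_{\alpha,0}\operatorname{diag}(e^{-\gamma n})$. Each minor of $\D_{\alpha,\gamma}$ is thus $e^{j\gamma}$ times the same minor of $\D_{\alpha,0}$, where the integer $j$ depends only on the rows and columns chosen. The Cauchy--Binet formula then has two consequences. The function
\[
\phi(\alpha,\gamma;\alpha',\gamma')=\log\det(\D_{\alpha,\gamma}\D_{\alpha',\gamma'}^T+s^2)
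\]
depends on $\gamma$ and $\gamma'$ only through $\gamma+\gamma'$. Also $2NF_N$ is the logarithm of a sum of exponentials in $\gamma$ with nonnegative coefficients, so it is convex in $\gamma$.

Choose $0<\gamma<\min(\lambda_k(\alpha_0),-\lambda_k(\alpha_1))$. Convexity and Eq.~(\ref{Flimit}) give
\begin{align*}
\nu(\alpha_0,s)&\ge[F_N(\alpha_0,0,s)-F_N(\alpha_0,-\gamma,s)]/\gamma\ \ge\ k-o(1),\\
\nu(\alpha_1,s)&\le[F_N(\alpha_1,\gamma,s)-F_N(\alpha_1,0,s)]/\gamma\ \le\ k-1+o(1).
\end{align*}
Hence there is an $s_*>0$ such that, for all large $N$,
\begin{equation}\label{drop}
\nu(\alpha_0,s)-\nu(\alpha_1,s)\ge\tfrac12\qquad\text{for every }0<s\le s_* .
\end{equation}

\emph{The price of changing the count.} From here on all matrices are evaluated at $\gamma=0$. Put $G_s=(\D\D^T+s^2)^{-1}$ and $\tilde G_s=(\D^T\D+s^2)^{-1}$. The function $\phi$ is symmetric in its two pairs of arguments, and $\phi_\gamma=\phi_{\gamma'}$. On the diagonal we therefore have $2N\partial_\alpha\nu=4\phi_{\alpha\gamma'}$. Differentiating the determinant gives
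\[
\phi_{\alpha\gamma'}=\tr\bigl[(\partial_\gamma\D)^TG_s(\partial_\alpha\D)(I-\D^TG_s\D)\bigr].
\]
Since $I-\D^TG_s\D=s^2\tilde G_s$, we obtain the exact identity
\begin{equation}\label{curv}
\partial_\alpha\nu=\frac{2s^2}N\tr\bigl[(\partial_\gamma\D)^TG_s(\partial_\alpha\D)\tilde G_s\bigr].
\end{equation}

Both derivatives of $\D$ have bounded operator norm. The matrix $\tilde G_s$ has the eigenvalues of $G_s$ together with $D$ further eigenvalues $s^{-2}$. The Cauchy--Schwarz inequality thus gives
\begin{equation}
|\partial_\alpha\nu|\le\frac{Ks^2}N\tr G_s^2+\frac K{Ns^2}.
\end{equation}
Set
\begin{equation}
s_0=\min(N,1/\sigma)^{-1/5}.
\end{equation}
For $s\ge s_0$ the term $K/(Ns^2)$ tends to zero uniformly. Equation~(\ref{drop}) then implies
\[
\int_{\alpha_0}^{\alpha_1}\frac{s^2}{N}\tr G_s^2\,d\alpha\ge c\qquad\text{for all }s_0\le s\le s_* .
\]
Every scale $s$ contributes separately. We integrate against $ds/s$ and use $\partial_s\tr G_s=-2s\tr G_s^2$. Writing $G=G_{s_0}$, we find
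\begin{equation}\label{logG}
\int_{\alpha_0}^{\alpha_1}\frac1N\tr G\,d\alpha\ \ge\ c\log(s_*/s_0).
\end{equation}

\emph{The noise excites these directions.} Let $b$ be the block diagonal $ND\times N$ matrix with blocks $b_n$. For $w=(w_0,\dots,w_{N-1})$ and $1\le n<N$,
\[
w_{n-1}=A_n^Tw_n-\alpha\e\,(b_n^Tw_n)+(\D^Tw)_n .
\]
Let $n\ge m-1$ and $0\le j<m$. Iterating this relation expresses $(A_n\cdots A_{n-j}\e)^Tw_n$ as a bounded linear combination of the quantities $b_i^Tw_i$ and $(\D^Tw)_i$ with $n-m<i\le n$. By (A3) and compactness, these quantities bound $|w_n|$. The same recursion bounds the $w_n$ with $n<m-1$. Summing squares gives $I\le K(bb^T+\D\D^T)$. Taking the trace against $G$, we obtain
\begin{equation}\label{control}
\tr G\le K\bigl(\tr b^TGb+ND\bigr).
\end{equation}

\emph{Return to the nonlinear cost.} Equation~(\ref{closed}) reads $\D\delta=\alpha\sigma b\xi+B\pi+\rho$, where $B$ stacks the $B_n$. We use $\|\delta\|^2\ge2v^T\D\delta-\|\D^Tv\|^2$ with $v=\alpha\sigma Gb\zeta$. Since $G\D\D^TG\le G$,
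\begin{equation}\label{dual}
\|\delta\|^2+N|\pi|^2+2\max_n|v_n|\sum_n|\rho_n|\ \ge\ \alpha^2\sigma^2\Q(b^TGb)-\frac{|B^Tv|^2}N .
\end{equation}

To bound $v_n$, choose a constant $\omega\ge1$ with $\D\D^T\le\omega$ and expand
\[
G=\sum_{j\ge0}\frac{(\omega-\D\D^T)^j}{(\omega+s_0^2)^{j+1}} .
\]
The $j$th numerator has norm at most $\omega^j$ and has at most $2j+1$ nonzero blocks in each row. Consequently
\[
\max_n|v_n|\le K\sigma\sum_{j\ge0}\sqrt{2j+1}\left(\frac{\omega}{\omega+s_0^2}\right)^j\le K\sigma s_0^{-3}\le K .
\]
By Eq.~(\ref{apriori}), the left side of Eq.~(\ref{dual}) is therefore at most $K\En$. The right side does not depend on the trial orbit. We divide by $N\sigma^2$, minimize separately at each $\alpha$, and integrate:
\begin{equation}\label{final}
K\int_{\alpha_0}^{\alpha_1}\left(\frac{\epsilon^2}{\sigma^2}+1+\frac{\|\xi\|^2}N\right)d\alpha
\ \ge\ \frac{\Q(\mathbf M)}N-\int_{\alpha_0}^{\alpha_1}\frac{|B^Tv|^2}{N^2\sigma^2}\,d\alpha ,
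\end{equation}
where now $\mathbf M=\int_{\alpha_0}^{\alpha_1}\alpha^2\,b^TGb\,d\alpha$.

Since $\|G\|\le s_0^{-2}$, the mean of the last integral and the variance of $\Q(\mathbf M)/N$ are both at most $K/(Ns_0^4)\le KN^{-1/5}$. Also $\|\xi\|^2/N\to1$. By Eqs.~(\ref{quad}), (\ref{logG}) and (\ref{control}), and because $\alpha_0>0$, the mean of $\Q(\mathbf M)/N$ is at least $c\log(1/s_0)-K$. This proves the main result.

\medskip\noindent\textbf{Result 2.} \emph{Assume (A1)--(A3) and Eq.~(\ref{cross}). There is a $c>0$ such that, in the limit,}
\begin{equation}\label{result2}
\int_{\alpha_0}^{\alpha_1}\frac{\epsilon(\alpha)^2}{\sigma^2}\,d\alpha\ \ge\ c\log\min(N,1/\sigma).
\end{equation}

Thus \textbf{a time independent coupling cannot be lowered continuously from a synchronizing value to zero without crossing a peak in $\epsilon/\sigma$ whose height diverges.} If the largest CLE changes sign at some coupling, such a peak occurs in every fixed neighborhood of it. For $\alpha_1<1$ the result also holds when the residual is recorded after the coupling step.

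Result~2 also constrains the penalized cost $\epsilon^2+\eta^2u^2$. In Ref.~\cite{quinn} the weight $\eta$ is chosen so that this cost increases on the whole search interval $0\le u\le u_1$, which prevents the optimizer from being trapped at positive coupling. If the system is chaotic and $u_1$ synchronizes it, Eq.~(\ref{result2}) shows that this requires
\begin{equation}
\epsilon^2\big|_{u=u_1}+\eta^2u_1^2\ \ge\ c\,\sigma^2\log\min(N,1/\sigma).
\end{equation}
When the error at $u_1$ is of the order of the noise, no fixed ratio $\eta/\sigma$ is sufficient.

\section{The Colpitts Circuit and a Solvable Map as Test Systems}

\subsection{The Colpitts Circuit}

Write $V=V_E$ for the measured and coupled variable. The circuit equations of Ref.~\cite{quinn} are
\begin{equation}
C_1\dot V_{CE}=I_L-I_C,\qquad
C_2\dot V=I_L-\frac{V-V_{ee}}{R_{ee}}+\frac{I_C}{\beta_F},\qquad
L\dot I_L=V_{cc}-V-V_{CE}-RI_L ,
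\end{equation}
with $I_C=I_se^{-V/V_T}$. As there, the unknown parameters are $p=(C_2,L,R,I_s,V_T,\beta_F)$, all positive. Solutions exist for all positive times. Indeed, in the variables $(V,\ C_1V_{CE}+\beta_FC_2V,\ I_L)$ the only nonlinear term is $I_C/(\beta_FC_2)$ in $\dot V$, and $VI_C$ is bounded above.

Let $\mu$ be an ergodic measure of the flow with compact support and positive entropy, and suppose that $R<2\sqrt{L/C_1}$. In the experiment $R\approx40$~ohms and $2\sqrt{L/C_1}\approx79$~ohms. The measure is ergodic for the sampled map for all but countably many $\Delta t$~\cite{pugh}. We now verify the remaining hypotheses for all sufficiently small such $\Delta t$.

The first $m$ scaled finite differences of a sampled signal are an invertible linear function of its first $m$ samples. As $\Delta t\to0$ they converge to the time derivatives of orders $0$ through $m-1$, in the $C^1$ sense on compact sets of states and parameters. Inequalities such as (\ref{inv1}) and (\ref{inv2}), and rank conditions on compact sets, survive small $C^1$ perturbations. It is therefore enough to check (A1)--(A3) with finitely many derivatives in place of samples.

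For (A1), $V$ and $\dot V$ determine $I_L$, and then $\ddot V$ determines $V_{CE}$. The map from the state to $(V,\dot V,\ddot V)$ is an analytic diffeomorphism of $\mathbb R^3$.

For (A2) we first show that an analytic function that vanishes on $\Omega$ vanishes identically. Ruelle's inequality bounds the entropy by the sum of the positive exponents~\cite{eckmann}. Applied in both time directions, it shows that the exponents have signs $(+,0,-)$. The entropy equals the positive exponent times the dimension of the conditional measures on unstable curves, and likewise in reversed time~\cite{ledrappier}. These conditional measures therefore have no atoms. Thus $\Omega$ accumulates at almost every point along the unstable, stable and flow directions. A smooth function that vanishes on $\Omega$ must then have zero gradient on $\Omega$. By induction all its derivatives vanish there, which proves the claim.

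Eliminating $I_L$ and $V_{CE}$ gives $\dddot V=\Theta_p(V,\dot V,\ddot V)$, where
\begin{equation}
\Theta_p=-a_2\ddot V-a_1\dot V-a_0(V-V_{ee})
+e^{-V/V_T}\left[k_0+k_1\left(\frac{\dot V^2}{V_T^2}-\frac{\ddot V}{V_T}-\frac{R\dot V}{LV_T}\right)\right]
\end{equation}
and
\begin{gather*}
a_2=\frac RL+\frac1{R_{ee}C_2},\qquad
a_1=\frac{1+R/R_{ee}+C_2/C_1}{LC_2},\qquad
a_0=\frac1{R_{ee}C_1LC_2},\\
k_1=\frac{I_s}{\beta_FC_2},\qquad
k_0=\frac{I_s(1+1/\beta_F)}{C_1LC_2}.
\end{gather*}
The $\dot V^2$ term determines $V_T$ and $k_1$, and the exponential $\dot V$ term determines $R/L$. Then $a_2$ gives $C_2$, $a_0$ gives $L$, and $k_0$ and $k_1$ give $I_s$ and $\beta_F$. Each step is smooth, so both $p\mapsto\Theta_p$ and its derivative are injective.

Choose $x^\circ$ with a forward orbit that is dense in $\Omega$. Suppose $(y,p)$ produces the same derivatives of $V$ of all orders as $(x^\circ,p_*)$. By analyticity it produces the same signal. Then $\Theta_p-\Theta_{p_*}$ vanishes along this orbit, hence on $\Omega$, and hence identically. So $p=p_*$ and $y=x^\circ$. The same argument applied to first variations shows that no nonzero tangent vector leaves all the derivatives unchanged. Finitely many derivatives therefore have an injective differential and give uniqueness near $(x^\circ,p_*)$. By compactness, finitely many more exclude the rest of $Y\times P$. This proves (A2).

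Assumption (A3) says that a solution $w(t)$ of the adjoint variational equation is determined by $m$ samples of its $V$ component. Order the variables as $(V_{CE},V,I_L)$. If $w_2$ vanishes to all orders at one time, then $w_2\equiv0$, and the adjoint equations become
\[
\dot w_1=\frac{w_3}L,\qquad
\frac{w_3}L=\frac{I_C\,w_1}{V_TC_1},\qquad
\dot w_3=-\frac{w_1}{C_1}+\frac RLw_3 .
\]
The first and third equations give $\ddot w_1-(R/L)\dot w_1+w_1/(LC_1)=0$. This is oscillatory because $R^2<4L/C_1$, so $w_1$ has a zero. The second equation makes $w_3$ vanish at the same time, and hence $w\equiv0$. By compactness of $\Omega$ and of the unit sphere, finitely many derivatives suffice. This proves (A3).

It remains to check Eq.~(\ref{cross}). We already have $\lambda_1(0)>0$. At $\alpha=1$ the error in $V$ is erased at each sample. The errors in $(V_{CE},I_L)$ are then multiplied at each step by
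\[
I+\Delta t\begin{pmatrix}0&1/C_1\\-1/L&-R/L\end{pmatrix}+O(\Delta t^2).
\]
The eigenvalues of the constant matrix have negative real parts, so for small $\Delta t$ this is a contraction in a fixed norm. Thus $\lambda_1(1)<0$. By upper semicontinuity, $\lambda_1(\alpha_1)<0$ for some $\alpha_1<1$. \textbf{Results 1 and 2 therefore hold for the Colpitts circuit with all six parameters and the initial state unknown.}

\subsection{A Solvable Map With Time Independent Coupling}

Let $D=1$, with no unknown parameters, $g=0$, and bounded noise. Take a smooth $f$ that equals $3x$ near $[0,1/3]$ and $3x-2$ near $[2/3,1]$. Let $\mu$ be the uniform measure on the middle-thirds Cantor set. Then (A1)--(A3) hold with $m=1$. With $\theta=3(1-\alpha)$ the CLE is $\log\theta$. As long as $\delta_n$ is small we have exactly
\begin{equation}\label{solvable}
\delta_{n+1}=\theta\delta_n+3\alpha\sigma\xi_n,\qquad r_n=\sigma\xi_n-\delta_n .
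\end{equation}

At $\alpha=8/9$ the orbit with $\delta_0=0$ stays within $K\sigma$ of the true one. For this orbit
\[
\frac{\|r\|^2}{N\sigma^2}\to1+\frac{(8/3)^2}{1-1/9}=9=e^{2\Lambda(0)} .
\]
So Result~1 is attained at a synchronizing coupling.

Next let $N\sigma\to0$. Choose $\delta_0=0$ when $\theta\le1$, and choose $\delta_N=0$ when $\theta>1$. Then $|\delta_n|\le KN\sigma$, so these are trial orbits. Summing the geometric series gives $\mathbb E\,\delta_n^2\le K\sigma^2\min(N,|1-\theta|^{-1})$. Hence
\begin{equation}
\mathbb E\int_0^1\frac{\epsilon^2}{\sigma^2}\,d\alpha\le K\log N=K\log\min(N,1/\sigma).
\end{equation}
\textbf{The logarithm in Result 2 cannot be replaced by a faster growing function of $\min(N,1/\sigma)$.}

\subsection{With Time Dependent Coupling}

The same map shows that the barrier can depend on how the coupling is removed. Set $\alpha_n=0$ for $n<n_0$ and $\alpha_n=8/9$ for $n>n_0$, with any intermediate value at $n_0$. Sweeping $n_0$ through the record gives a continuous path from synchronizing coupling to no coupling. With $\delta_0=0$, Eq.~(\ref{solvable}) gives $|r_n|\le K\sigma$ along the entire path, for every $N$. There is no barrier on this path.

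This schedule resembles the progressive lengthening of the fitting window used by Pires, Vautard and Talagrand~\cite{pires}. It keeps the optimal cost small, although the sensitivity to the initial condition still grows exponentially with $n_0$.

\section{Discussion}

We have shown that the rise in the optimal error seen in Ref.~\cite{quinn} is a general feature of estimation by synchronization. It occurs even with a perfect model and an exact global optimizer. Two mechanisms are involved.
\begin{itemize}
\item An unstable model can use its initial condition to compensate for disturbances throughout the record. Coupling that lowers the CLEs removes part of this freedom, while the causal map $T$ preserves volume and cannot make up the loss. This gives Result~1.
\item The number of unstable directions can change only if the linearized model becomes nearly singular. Equation~(\ref{curv}) forces a contribution from each scale between $s_0$ and $s_*$, and the noise that enters through the coupling excites all of them. This gives Result~2.
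\end{itemize}
A rising error curve is therefore not by itself evidence against a model. Both lower bounds also persist when the model has a defect of the size of the noise.

The results are asymptotic and concern the discrete form of the coupling. We have not evaluated the constant in Eq.~(\ref{result2}). For the circuit we assumed positive entropy, and we did not determine how small $\Delta t$ must be. We also do not claim to reproduce the measured height of the peak. With the reported exponent of $0.35\,\mathrm{ms}^{-1}$ and $\Delta t=10\,\mu$s, Result~1 alone guarantees a rise of only about $0.35\%$, and the simulations of Ref.~\cite{quinn} indicate that the transistor model contributes substantially on their short records. The first mechanism matters most for sparse data, and the second for long and accurate records.

\end{document}
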